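\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\title{Reflexivity without Enhancements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Enh}{Enh}
\DeclareMathOperator{\DPic}{DPic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hqe}{Hqe}
\DeclareMathOperator{\Hmo}{Hmo}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\fd}{\mathrm{fd}}
\newcommand{\D}{\mathcal{D}}
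\newcommand{\uD}{\underline{\mathcal{D}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ld}[1]{{}^{\vee}#1}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{cons}[prop]{Construction}
\newtheorem{ex}[prop]{Example}
\newtheorem{remark}[prop]{Remark}

\begin{document}

\begin{abstract}
We show that the finite cohomological functors on any triangulated category over a field form a triangulated category. For the perfect derived category of a DG-category, this is the derived category of cohomologically finite modules. Hence reflexivity in the sense of Kuznetsov and Shinder, which Goodbody identified with reflexivity in the Morita homotopy category, is a property of the underlying triangulated category. For a semireflexive DG-category we deduce that the two derived categories have the same enhancements, and that their Hochschild cohomologies agree from the second page of the characteristic spectral sequence onwards. Their derived Picard groups need not be isomorphic.
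\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A DG-category $\cA$ over a field has two small derived categories: the perfect derived category $\D^{\perf}(\cA)$ and the category $\D_{\fd}(\cA)$ of modules with finite-dimensional cohomology. For a projective scheme or a finite-dimensional algebra, the second is the bounded derived category. In these examples each category can be recovered from the other as a category of functors to finite-dimensional vector spaces; see \cite[Theorem A.1]{BVdB03}, \cite{Rou08}, \cite{Bal11} and \cite{Che21}.

\medskip

Kuznetsov and Shinder \cite{KS22} turned this duality into a definition. Writing $\uD_{\fd}$ for the DG-version of $\D_{\fd}$, one calls $\cA$ reflexive if the evaluation functor $\cA \to \uD_{\fd}\uD_{\fd}(\cA)$ is a Morita equivalence, and semireflexive if it is quasi-fully faithful. Goodbody \cite[Theorems 1.1--1.3]{Goo24a} proved that the reflexive DG-categories are the reflexive objects of the Morita homotopy category $\Hmo$. He deduced that $\uD^{\perf}(\cA)$ and $\uD_{\fd}(\cA)$ have the same Hochschild cohomology when $\cA$ is semireflexive, and the same derived Picard group when $\cA$ is reflexive.

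\medskip

This theory is built on DG-modules. The reason is given in \cite[Section 1.6]{KS22}: the homological functors on a triangulated category were not known to carry a natural triangulated structure. We construct this structure for finite functors and show that the duality does not depend on the enhancement. This sharpens each of Goodbody's three theorems.

\medskip

The Hochschild complex $C(\cB)$ of a DG-category $\cB$ is a $B_\infty$-algebra filtered by arity. The second page of the associated spectral sequence is the Hochschild cohomology $HH^{p,q}(H^\ast\cB)$ of the graded category $H^\ast\cB$, and the column $p=0$ is its graded centre (see Section \ref{HHprelim}).

\begin{theorem}[Theorem \ref{HHthm}] \label{introHH}
If $\cA$ is semireflexive, then $C(\uD^{\perf}(\cA))$ and $C(\uD_{\fd}(\cA))$ are connected by filtration preserving quasi-isomorphisms of $B_\infty$-algebras, which identify the two spectral sequences from the second page onwards. In particular, for all $p$ and $q$,
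\[
HH^{p,q}(H^\ast\uD^{\perf}(\cA)) \cong HH^{p,q}(H^\ast\uD_{\fd}(\cA)),
\]
and the triangulated categories $\D^{\perf}(\cA)$ and $\D_{\fd}(\cA)$ have isomorphic graded centres.
\end{theorem}

The derived Picard group is the automorphism group of one enhancement. We compare all enhancements, as well as the groups $\Aut(-)$ of all exact autoequivalences, whether or not they lift to DG-functors.

\begin{theorem}[Theorems \ref{Enhthm} and \ref{DPicthm}] \label{introDPic}
If $\cA$ is semireflexive, then the equivalence classes of DG-enhancements of the triangulated categories $\D^{\perf}(\cA)$ and $\D_{\fd}(\cA)$ are in bijection. Moreover there is a cartesian square of groups
\[
\begin{tikzcd}
\DPic(\uD^{\perf}(\cA)) \arrow[r,hook] \arrow[d] & \DPic(\uD_{\fd}(\cA)) \arrow[d] \\
\Aut(\D^{\perf}(\cA)) \arrow[r,hook] & \Aut(\D_{\fd}(\cA))
\end{tikzcd}
\]
whose horizontal maps are injective. They are bijective if $\cA$ is reflexive or proper.
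\end{theorem}

Semireflexivity alone does not give bijectivity. Over every field there is a semireflexive algebra whose two derived Picard groups are not even abstractly isomorphic (Proposition \ref{productex}). Surjectivity can also fail for a semireflexive DG-algebra whose cohomology is finite-dimensional in each degree (Proposition \ref{kroneckerex}).

\medskip

These results rest on the next two theorems. A cohomological functor $X$ on a triangulated category $\cT$ is \emph{finite} if $\bigoplus_n X(\Sigma^n x)$ is finite-dimensional for every $x \in \cT$. Let $\cT^\vee$ be the category of these functors, and let $\ld{\cT} = ((\cT^{op})^\vee)^{op}$.

\begin{theorem}[Theorems \ref{dualthm} and \ref{comparison}] \label{introdual}
For every essentially small triangulated category $\cT$ over a field, $\cT^\vee$ has a canonical triangulated structure, and every exact functor $\cS \to \cT$ induces an exact functor $\cT^\vee \to \cS^\vee$. For every DG-category $\cA$ there is an exact equivalence
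\[
\D_{\fd}(\cA) \simeq \D^{\perf}(\cA)^\vee.
\]
\end{theorem}

\begin{theorem}[Theorem \ref{charthm}] \label{introchar}
For a DG-category $\cA$ with $\cT = \D^{\perf}(\cA)$, the following are equivalent.
\begin{enumerate}
\item $\cA$ is reflexive.
\item $\cA$ is a reflexive object of $\Hmo$.
\item The evaluation functor $\cT \to \ld{(\cT^\vee)}$ is an equivalence.
\item For every triangulated category $\cS$, dualising is an anti-equivalence from exact functors $\cS \to \cT$ to exact functors $\cT^\vee \to \cS^\vee$.
\end{enumerate}
Both reflexivity and semireflexivity depend only on the linear category $\cT$ and its shift functor.
\end{theorem}

The equivalence of (1) and (2) is Goodbody's theorem. Over a field there are triangulated categories with no enhancement \cite{RVdB20} and with several \cite{RSVdB26}, so the other conditions are not formal consequences of it.

\medskip

The representability statement within Theorem \ref{introdual} is known: it comes from \cite[Lemma 2.14]{CKN01} and Krause's theory of pure-injective objects \cite{Kra00}. What is new there is that the triangles are determined by $\cT$ and satisfy Verdier's axioms for arbitrary $\cT$. We construct them by extending Heller's description of triangulations \cite{Hel68}. The closest earlier construction is Neeman's completion of a triangulated category with respect to a good metric \cite{Nee18}, which passes between perfect and bounded derived categories without an enhancement. For weakly approximable categories, Canonaco, Neeman and Stellari \cite{CNS26} use metrics to transfer uniqueness of enhancements, and in \cite{Goo24b} approximability gives a sufficient condition for reflexivity. Our results need no metric, generator or $t$-structure. For finite-dimensional algebras, the isomorphism of graded centres is due to Krause and Ye \cite{KY11}, and that of exact autoequivalence groups is due to Chen \cite{Che21}.

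\medskip

Section \ref{prelims} contains background material. In Section \ref{dualsec} we triangulate $\cT^\vee$. In Section \ref{reflsec} we compare it with $\D_{\fd}$ and prove Theorem \ref{introchar}. Theorems \ref{introHH} and \ref{introDPic} are proved in Section \ref{appsec}, and the two counterexamples are in Section \ref{exsec}.

\section{Preliminaries} \label{prelims}

We fix a field $k$ and write $V^\ast$ for the dual of a vector space. Categories and functors are $k$-linear. Triangulated categories are essentially small unless they are said to be compactly generated, and we treat the shift $\Sigma$ as an automorphism. The distinguished triangles of $\cT^{op}$ are those of $\cT$ read backwards. We write $\Ex(\cS,\cT)$ for the category of exact functors, with natural transformations compatible with the shift.

\subsection{Modules over a Triangulated Category}

Let $\cT$ be a triangulated category. A \emph{module} is a functor from $\cT^{op}$ to vector spaces, and $\Mod\cT$ is the abelian category of modules. We identify $x \in \cT$ with the module it represents, so that $X(x) = \Hom(x,X)$. The shift extends to modules by $(\Sigma X)(x) = X(\Sigma^{-1}x)$. A module is \emph{finitely presented} if it is the cokernel of a morphism in $\cT$. Every module is a filtered colimit of finitely presented modules, and every morphism of modules is a filtered colimit of morphisms between finitely presented modules.

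\begin{defn}
A module $N$ is \emph{finite} if $\bigoplus_n N(\Sigma^n x)$ is finite-dimensional for every $x \in \cT$. The \emph{dual} $\cT^\vee \subseteq \Mod\cT$ is the full subcategory of finite cohomological modules. We put $\ld{\cT} = ((\cT^{op})^\vee)^{op}$; its objects are the finite homological functors on $\cT$.
\end{defn}

Finite modules are closed under subquotients and extensions, and $\cT^\vee$ is essentially small, additive and idempotent complete. The following facts are standard; compare \cite{Kra00}.

\begin{lemma} \label{basic}
Let $\cT$ be a triangulated category.
\begin{enumerate}
\item A finitely presented module $M$ is the kernel of a morphism in $\cT$, and $\Ext^n(M,-)$ commutes with filtered colimits for all $n$.
\item A module $X$ is cohomological if and only if $\Ext^1(M,X)=0$ for all finitely presented $M$, and then $\Ext^n(M,X)=0$ for all such $M$ and all $n \geq 1$. It is also equivalent to ask that $X$ be a filtered colimit of representable modules.
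\item If $N$ is finite, then $\Ext^n(M,N) \cong \Tor_n(M,N^\ast)^\ast$ naturally in $M \in \Mod\cT$. Hence $\Ext^n(-,N)$ takes filtered colimits to limits, and the objects of $\cT^\vee$ are injective in $\Mod\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M = \coker(x \to y)$ and choose a distinguished triangle $x \to y \to z \to \Sigma x$. Then $M = \ker(z \to \Sigma x)$, and $\cdots \to \Sigma^{-1}z \to x \to y$ is a resolution of $M$ by representables. This gives (1) and the first sentence of (2). Filtered colimits of representables are cohomological. Conversely, let $X$ be cohomological. A map $y \to X$ which vanishes on $x \to y$ factors through the cone, so the category of representables over $X$ is filtered.

For (3), we have $\Hom(M,N) = \Hom(M,N^{\ast\ast}) \cong (M \otimes_{\cT} N^\ast)^\ast$, and we derive this in $M$. The groups $\Tor_n$ commute with filtered colimits. If $N \in \cT^\vee$, then $N^\ast$ is flat by (2) applied to $\cT^{op}$.
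\end{proof}

We denote Yoneda products by juxtaposition, in the same order as composition of morphisms.

\begin{lemma} \label{filler}
Consider a diagram of modules with exact rows $E$ and $E'$, in which the two squares on the left commute.
\[
\begin{tikzcd}
0 \arrow[r] & K \arrow[r] \arrow[d,"\varphi"] & X \arrow[r] \arrow[d,"a"] & Y \arrow[r] \arrow[d,"b"] & Z \arrow[r,"\pi"] \arrow[d,dashed,"c"] & L \arrow[r] \arrow[d,"\psi"] & 0 \\
0 \arrow[r] & K' \arrow[r] & X' \arrow[r] & Y' \arrow[r] & Z' \arrow[r,"\pi'"] & L' \arrow[r] & 0
\end{tikzcd}
\]
If there is a map $c$ making the diagram commute, then $\varphi[E] = [E']\psi$ in $\Ext^3(L,K')$. The converse holds if $X'$, $Y'$ and $Z'$ are injective.
\end{lemma}

\begin{proof}
The first claim is the naturality of Yoneda classes. For the converse, injectivity of $Z'$ gives a map $c_0$ making the third square commute. It induces $\psi_0 \colon L \to L'$, and $[E'](\psi-\psi_0)=0$ by the first claim. The sequence $\Hom(L,Z') \to \Hom(L,L') \to \Ext^3(L,K')$ is exact because $X'$ and $Y'$ are injective. So $\psi-\psi_0 = \pi' t$ for some $t \colon L \to Z'$, and we take $c = c_0 + t\pi$.
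\end{proof}

\subsection{DG-categories} \label{DGprelim}

We use the conventions of \cite[Section 2]{Goo24a}. DG-modules are left modules, and an underline denotes the standard DG-enhancement of a derived category. We tacitly replace $\uD^{\perf}(\cA)$ and $\uD_{\fd}(\cA)$ by small quasi-equivalent full subcategories. The localisations of the category of DG-categories at quasi-equivalences and at Morita equivalences are $\Hqe$ and $\Hmo$. We call the morphisms of $\Hqe$ quasifunctors. For a DG-category $\cB$ put
\[
\cB^\vee = \uD_{\fd}(\cB^{op}), \qquad \ld{\cB} = \uD_{\fd}(\cB)^{op}.
\]
If $\cB = \uD^{\perf}(\cA)$, then $N \mapsto \RHom_{\cA}(-,N)$ is a quasi-equivalence $\uD_{\fd}(\cA) \simeq \cB^\vee$.

\begin{remark} \label{toen}
We need two consequences of To\"en's description of quasifunctors as bimodules \cite{Toe07}; see also \cite[Section 2.3 and Proposition 4.1]{Goo24a}.
\begin{enumerate}
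\item There is a natural bijection $\Hom_{\Hqe}(\cC,\cA^\vee) \cong \Hom_{\Hqe}(\cA,\ld{\cC})$, both sides being the set of isomorphism classes in $\D_{\fd}(\cA^{op} \otimes \cC)$. The identity of $\cB^\vee$ corresponds to the evaluation $\ev_{\cB} \colon \cB \to \ld{(\cB^\vee)}$, which sends $b$ to $M \mapsto M(b)$. For $\Psi \colon \cA \to \cB$, the restriction $\Psi^\vee \colon \cB^\vee \to \cA^\vee$ corresponds to $\ev_{\cB}\Psi$.
\item If $\cB \to \cB'$ is quasi-fully faithful, then $\Hom_{\Hqe}(\cA,\cB) \to \Hom_{\Hqe}(\cA,\cB')$ is injective. Its image consists of the quasifunctors which send every object into the essential image of $H^0\cB$.
\end{enumerate}
\end{remark}

\begin{defn}
A DG-category $\cA$ is \emph{reflexive} (\emph{semireflexive}) if $\ev_{\cB}$ is a quasi-equivalence (quasi-fully faithful) for $\cB = \uD^{\perf}(\cA)$.
\end{defn}

This agrees with the definition in the introduction, by \cite[Proposition 3.10]{Goo24a} and because quasi-full faithfulness can be tested on generators.

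\subsection{Hochschild Cohomology} \label{HHprelim}

The Hochschild complex of a small DG-category $\cB$ is $C(\cB) = \prod_{p \geq 0} \Sigma^{-p}C^p(\cB)$, where
\[
C^p(\cB) = \prod_{b_0,\dots,b_p} \Hom_k\bigl(\cB(b_{p-1},b_p) \otimes \dots \otimes \cB(b_0,b_1),\ \cB(b_0,b_p)\bigr).
\]
Its differential is $d_0+d_1$, where $d_0$ is induced by the differential of $\cB$ and the Hochschild differential $d_1$ raises $p$ by one. With the cup product and the brace operations it is a $B_\infty$-algebra, and restriction to a full subcategory is a morphism of $B_\infty$-algebras \cite{Kel03}.

The cochains of arity at least $p$ form a subcomplex $F^pC(\cB)$. As $k$ is a field, the $d_0$-cohomology of $C^p(\cB)$ is $C^p(H^\ast\cB)$. So the filtration gives a spectral sequence with
\[
E_2^{p,q} = HH^{p,q}(H^\ast\cB).
\]
This is the characteristic spectral sequence of \cite{NS17}. The column $E_2^{0,\ast}$ is the graded centre of $H^\ast\cB$, and the edge map $HH^\ast(\cB) \to E_2^{0,\ast}$ is the characteristic morphism.

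\begin{lemma} \label{E2lemma}
Let $\cB \subseteq \cG$ be a full DG-subcategory, and suppose the kernel of $C^\bullet(H^\ast\cG) \to C^\bullet(H^\ast\cB)$ is exact for $d_1$. Then $C(\cG) \to C(\cB)$ induces isomorphisms on $E_r$ for $r \geq 2$, and an isomorphism of filtered algebras on cohomology.
\end{lemma}

\begin{proof}
The map on $E_1$ is surjective with exact kernel, which gives the first claim. Let $K$ be the kernel of $C(\cG) \to C(\cB)$. Its second page vanishes, so a cocycle in $F^pK$ can be moved into $F^{p+1}K$ by the coboundary of an element of $F^{p-1}K$. The filtration is complete, so by iterating we see that every cocycle in $F^pK$ lies in $d(F^{p-1}K)$. In particular $K$ is acyclic. Now let $z \in F^pC(\cB)$ be a cocycle and let $\tilde z \in F^pC(\cG)$ be its extension by zero. Then $d\tilde z \in F^{p+1}K$, so $d\tilde z = dw$ with $w \in F^pK$. The cocycle $\tilde z - w \in F^pC(\cG)$ lifts $z$.
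\end{proof}

\section{The Dual of a Triangulated Category} \label{dualsec}

Throughout this section $\cT$ is an arbitrary triangulated category. A triangle of modules
\[
\Delta \colon \quad X \xrightarrow{f} Y \xrightarrow{g} Z \xrightarrow{h} \Sigma X
\]
is \emph{acyclic} if the doubly infinite sequence obtained from it by shifting is exact. It then has a class $[\Delta] \in \Ext^3(\Sigma N,N)$, where $N = \ker f$, represented by
\[
0 \to N \to X \to Y \to Z \to \Sigma N \to 0.
\]

\begin{defn} \label{distdef}
A triangle $\Delta$ in $\cT^\vee$ is \emph{distinguished} if it is acyclic and has the following \emph{fill-in property}. Whenever the top row of the diagram below is a distinguished triangle of $\cT$ and the left square commutes, there is a map $c$ making the whole diagram commute.
\[
\begin{tikzcd}
x \arrow[r,"u"] \arrow[d,"a"] & y \arrow[r,"v"] \arrow[d,"b"] & z \arrow[r,"w"] \arrow[d,dashed,"c"] & \Sigma x \arrow[d,"\Sigma a"] \\
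X \arrow[r,"f"] & Y \arrow[r,"g"] & Z \arrow[r,"h"] & \Sigma X
\end{tikzcd}
\]
\end{defn}

\begin{theorem} \label{dualthm}
With these distinguished triangles, $\cT^\vee$ is a triangulated category.
\end{theorem}

The axioms (TR1)--(TR3) are checked in Proposition \ref{TR123}. The octahedral axiom follows from Lemma \ref{TR4lemma} and Proposition \ref{TR4prop}.

\subsection{Heller Classes}

Heller \cite{Hel68} showed that a triangulation is encoded by a class in $\Ext^3(\Sigma K,K)$ for each finitely presented module $K$. Related classes for arbitrary modules are constructed in \cite{BKS04} using an ambient triangulated category with coproducts. For finite modules no ambient category is needed.

\begin{cons} \label{heller}
Let $\delta$ and $\delta'$ be distinguished triangles in $\cT$ whose first maps have kernels $K$ and $K'$. By Lemma \ref{basic}(2), any $\varphi \colon K \to K'$ extends to a commutative square between the first maps, and hence to a morphism of triangles. So $\varphi[\delta] = [\delta']\Sigma\varphi$. Taking $\varphi$ to be the identity shows that $\theta_K = [\delta]$ depends only on $K$. By Lemma \ref{basic}(1), this defines a class $\theta_K \in \Ext^3(\Sigma K,K)$ for every finitely presented $K$, which is natural in $K$.

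Now let $N$ be finite. It is the filtered colimit of the maps $\varphi \colon K \to N$ with $K$ finitely presented, and the classes $\varphi\theta_K \in \Ext^3(\Sigma K,N)$ form a compatible family. By Lemma \ref{basic}(3), there is a unique $\theta_N \in \Ext^3(\Sigma N,N)$ such that
\begin{equation} \label{natural}
\theta_N \Sigma\varphi = \varphi\theta_K
\end{equation}
for all such $\varphi$. Equation (\ref{natural}) also holds for maps $\varphi \colon K \to N$ between finite modules, since it can be tested on finitely presented modules over $K$.
\end{cons}

\begin{lemma} \label{criterion}
An acyclic triangle $\Delta$ in $\cT^\vee$ with first map $f$ is distinguished if and only if $[\Delta] = \theta_N$, where $N = \ker f$.
\end{lemma}

\begin{proof}
A commutative square $(a,b)$ as in Definition \ref{distdef} induces $\varphi \colon K = \ker u \to N$. Since $X$ and $Y$ are injective, every map from a finitely presented module to $N$ arises in this way. By Lemma \ref{filler}, the map $c$ exists if and only if $[\Delta]\Sigma\varphi = \varphi\theta_K$. These equations characterise $\theta_N$.
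\end{proof}

\begin{prop} \label{TR123}
The category $\cT^\vee$ satisfies \textup{(TR1)}, \textup{(TR2)} and \textup{(TR3)}.
\end{prop}

\begin{proof}
(TR1). Distinguished triangles are closed under isomorphism, and $X \xrightarrow{1} X \to 0 \to \Sigma X$ is distinguished by Lemma \ref{criterion}. Let $f \colon X \to Y$ be a morphism in $\cT^\vee$ with kernel $N$ and cokernel $Q$, and let $e \in \Ext^2(Q,N)$ be the class of $0 \to N \to X \to Y \to Q \to 0$. As $X$ and $Y$ are injective, composition with $e$ is a bijection $\Ext^n(M,Q) \to \Ext^{n+2}(M,N)$ for all $M$ and $n \geq 1$. So there is an extension
\[
0 \to Q \to Z \to \Sigma N \to 0
\]
whose class $\eta$ satisfies $e\eta = \theta_N$. We obtain an acyclic triangle $X \to Y \to Z \to \Sigma X$ of finite modules with class $\theta_N$. It remains to show that $Z$ is cohomological.

Let $M$ be finitely presented. If $K$ is finitely presented, composition with $\theta_K$ is a map $\Ext^n(M,\Sigma K) \to \Ext^{n+3}(M,K)$. It is surjective for $n=0$ and bijective for $n=1$, by Lemma \ref{basic}(2) and since $\theta_K$ is the class of a sequence with representable middle terms. Passing to the filtered colimit, the same holds for $\theta_N$. Therefore in the exact sequence
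\[
\Hom(M,\Sigma N) \xrightarrow{\eta} \Ext^1(M,Q) \to \Ext^1(M,Z) \to \Ext^1(M,\Sigma N) \xrightarrow{\eta} \Ext^2(M,Q)
\]
the first map is surjective and the last is injective. So $\Ext^1(M,Z)=0$, as required.

(TR2). Let $\Delta$ be distinguished. Every distinguished triangle of $\cT$ is a rotation of another. So, in the notation of Definition \ref{distdef}, we must complete a pair $b \colon y \to Y$, $c \colon z \to Z$ with $gb=cv$. Since $gbu=0$, there is $a \colon x \to X$ with $fa=bu$. Let $c'$ be a fill-in for $(a,b)$. Then $(c-c')v=0$, so $c-c'=tw$ for some $t \colon \Sigma x \to Z$. The map $a' = \Sigma a + ht$ satisfies $a'w = hc$ and $(\Sigma f) a' = \Sigma(bu)$. Thus the rotation of $\Delta$ is distinguished. Conversely, suppose the rotation of $\Delta$ is distinguished. Rotating twice more, so is $(-\Sigma f,-\Sigma g,-\Sigma h)$. The operation $-\Sigma$ permutes the distinguished triangles of $\cT$, so $\Delta$ is distinguished.

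(TR3). This follows from Lemmas \ref{filler} and \ref{criterion}, and Equation (\ref{natural}) for finite modules.
\end{proof}

\subsection{The Octahedral Axiom}

The octahedral axiom does not follow from the others \cite{CIL26}; for formulations of it in terms of Heller classes see \cite{DM26} and \cite{HL26}. We will reduce it to one linear equation, which can be solved by a compactness argument.

Let $p \colon Y \to U$ and $g \colon Y \to Z$ be morphisms in a category satisfying (TR1)--(TR3), and consider distinguished triangles
\begin{gather}
X \xrightarrow{f} Y \xrightarrow{p} U \xrightarrow{r} \Sigma X, \label{tri1} \\
Y \xrightarrow{(g,-p)^t} Z \oplus U \xrightarrow{(q,u)} V \xrightarrow{d} \Sigma Y. \label{tri2}
\end{gather}
Call $s \colon V \to \Sigma X$ \emph{admissible} if $sq=0$, $su=r$ and $(\Sigma f)s=d$. We use the following condition.

\medskip

\noindent (TR4$'$) For all such data, there is an admissible $s$ such that the triangle
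\begin{equation} \label{tri3}
X \xrightarrow{gf} Z \xrightarrow{q} V \xrightarrow{s} \Sigma X
\end{equation}
is distinguished.

\medskip

The next lemma is well known; see \cite[Appendix A]{Kra07}. We recall the argument to fix the signs.

\begin{lemma} \label{TR4lemma}
Given \textup{(TR1)--(TR3)}, the octahedral axiom is equivalent to \textup{(TR4$'$)}.
\end{lemma}

\begin{proof}
Cones are unique up to isomorphism, so (TR4$'$) is equivalent to the following statement. Given distinguished triangles (\ref{tri1}) and (\ref{tri3}), there is $u \colon U \to V$ with $su=r$ such that (\ref{tri2}) is distinguished for $d=(\Sigma f)s$. This holds in every triangulated category by \cite[Lemma 1.4.3]{Nee01}.

Conversely, assume the statement. Given (\ref{tri1}), (\ref{tri3}) and a distinguished triangle $Y \xrightarrow{g} Z \xrightarrow{m} W \xrightarrow{n} \Sigma Y$, choose $u$ as above; then $up=qg$. Apply the statement again, to the composite $Y \to Z \oplus U \to Z$. We obtain $v \colon V \to W$ with $vq=m$, $vu=0$ and $nv=(\Sigma f)s$, and a distinguished triangle $Z \oplus U \to Z \oplus V \to W \to \Sigma(Z \oplus U)$. After the automorphism $\left(\begin{smallmatrix} 1 & 0 \\ q & 1 \end{smallmatrix}\right)$ of $Z \oplus V$, it is the direct sum of $Z \xrightarrow{1} Z \to 0 \to \Sigma Z$ and the triangle $(-u,v,-(\Sigma p)n)$. So $(u,v,(\Sigma p)n)$ is distinguished, and this completes the octahedron.
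\end{proof}

\begin{prop} \label{TR4prop}
The category $\cT^\vee$ satisfies \textup{(TR4$'$)}.
\end{prop}

\begin{proof}
Fix distinguished triangles (\ref{tri1}) and (\ref{tri2}) in $\cT^\vee$.

\emph{Step 1: reduction to a linear equation.} An admissible map is one that completes $1_Y$ and the projection $Z \oplus U \to U$ to a morphism from (\ref{tri2}) to the distinguished triangle $(-p,r,\Sigma f)$. So admissible maps exist by (TR3).

For any admissible $s$, the triangle (\ref{tri3}) is acyclic. Indeed, consecutive composites vanish, and we can chase elements. If $qz=0$, then $(z,0)=(gy,-py)$ for some $y$, and this $y$ lies in the image of $f$. If $sv=0$, then $dv=0$, so $v=qz+uw$ with $rw=0$; writing $w=py$ gives $v=q(z+gy)$. If $\Sigma(gf)x=0$, then $(\Sigma f)x=dv$ for some $v$, and so $x-sv=rw=suw$ for some $w$.

Consider the finite modules
\[
Q = \coker p, \qquad N = \ker p \cap \ker g, \qquad K = \ker(gf), \qquad L = \coker q.
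\]
The maps $u$, $d$, $r$ and $\Sigma f$ induce exact sequences
\[
E \colon\ 0 \to Q \xrightarrow{\bar u} L \xrightarrow{\bar d} \Sigma N \to 0
\qquad \text{and} \qquad
0 \to Q \xrightarrow{\bar r} \Sigma K \xrightarrow{\bar f} \Sigma N.
\]
Admissible maps $s$ correspond to maps $\bar s \colon L \to \Sigma K$ with $\bar s\bar u=\bar r$ and $\bar f\bar s=\bar d$, and every such $\bar s$ is invertible by acyclicity. Let $e \in \Ext^3(L,K)$ be the class of
\[
0 \to K \to X \to Z \to V \to L \to 0.
\]
By Lemma \ref{criterion}, the triangle (\ref{tri3}) is distinguished if and only if $e=\theta_K\bar s$. Fix one admissible $s$ and put $\omega=e-\theta_K\bar s$. For every $t \colon \Sigma N \to Q$, the map $\bar s+\bar r t\bar d$ is again admissible. So it is enough to find $t$ with
\begin{equation} \label{linear}
\omega = \theta_K \bar r\, t\, \bar d.
\end{equation}

\emph{Step 2: approximation in $\cT$.} The modules $Y$, $Z$ and $U$ are filtered colimits of representables. A finite diagram without loops of ind-objects is a filtered colimit of diagrams of objects \cite[Theorem 6.4.3]{KaS06}. So $Z \leftarrow Y \to U$ is a directed colimit of diagrams $Z_i \leftarrow Y_i \to U_i$ in $\cT$. For each $i$, choose triangles (\ref{tri1}) and (\ref{tri2}) in $\cT$, and an admissible $s_i$ as in (TR4$'$). We use a subscript $i$ for the associated objects of Step 1, so that $e_i=\theta_{K_i}\bar s_i$. These choices need not be compatible as $i$ varies. However $Q_i$ and $N_i$ are functorial in $i$, with colimits $Q$ and $N$. Let $\nu_i \colon \Sigma N_i \to \Sigma N$ be the canonical maps.

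By the fill-in property and (TR2), the maps from $Y_i,Z_i,U_i$ to $Y,Z,U$ extend to morphisms from the chosen triangles to (\ref{tri1}) and (\ref{tri2}). These induce $\kappa_i \colon K_i \to K$ and a morphism of extensions $E_i \to E$, whose middle component we call $\lambda_i \colon L_i \to L$. We have
\[
e\lambda_i = \kappa_i e_i = \kappa_i\theta_{K_i}\bar s_i = \theta_K(\Sigma\kappa_i)\bar s_i.
\]
Thus $\omega\lambda_i=\theta_K D_i$, where $D_i=(\Sigma\kappa_i)\bar s_i-\bar s\lambda_i$. Admissibility of $s$ and $s_i$ gives $D_i\bar u_i=0$ and $\bar f D_i=0$. Hence $D_i=\bar r t_i\bar d_i$ for some $t_i \colon \Sigma N_i \to Q$, and
\begin{equation} \label{local}
\omega\lambda_i = \theta_K \bar r\, t_i\, \bar d_i.
\end{equation}

\emph{Step 3: finitely presented test objects.} Consider a commutative square
\begin{equation} \label{square}
\begin{tikzcd}
M \arrow[r,"m"] \arrow[d,"\lambda"'] & M' \arrow[d,"\mu"] \\
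L \arrow[r,"\bar d"] & \Sigma N
\end{tikzcd}
\end{equation}
with $M$ and $M'$ finitely presented. We claim that it factors through some $(\lambda_j,\nu_j)$.

For large $j$ there are compatible maps $\mu_j \colon M' \to \Sigma N_j$ with $\nu_j\mu_j=\mu$. For $j \leq l$, axiom (TR3) in $\cT$ gives a morphism $E_j \to E_l$ which is the transition map on both end terms. So the classes $[E_j]\mu_j m \in \Ext^1(M,Q_j)$ are compatible. Their image in $\Ext^1(M,Q)$ is $[E]\mu m=[E]\bar d\lambda=0$. By Lemma \ref{basic}(1), they vanish for large $j$. Also $\Hom(M,Q)$ is finite-dimensional, so $\Hom(M,Q_j) \to \Hom(M,Q)$ is surjective for large $j$.

Fix $j$ with both properties. By the first, there is $\lambda' \colon M \to L_j$ with $\bar d_j\lambda'=\mu_j m$. Then $\lambda-\lambda_j\lambda'$ factors through $Q$. By the second, we can change $\lambda'$ by a map $M \to Q_j$ so that $\lambda=\lambda_j\lambda'$. This proves the claim. Composing (\ref{local}) with $\lambda'$, we see that $t_j\mu_j$ belongs to the set
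\[
S = \{\, t' \in \Hom(M',Q) \mid \omega\lambda=\theta_K\bar r\, t' m \,\}.
\]

\emph{Step 4: compactness.} The squares (\ref{square}) form a filtered category, over which the colimit of the maps $m$ is $\bar d$. The sets $S$ form a cofiltered system of non-empty finite-dimensional affine spaces and affine maps. Finite-dimensional vector spaces are linearly compact, so the limit of this system is non-empty. An element of the limit is a map $t \colon \Sigma N \to Q$ with $(\omega-\theta_K\bar r t\bar d)\lambda=0$ for every square (\ref{square}). As $K$ is finite, Lemma \ref{basic}(3) gives Equation (\ref{linear}).
\end{proof}

\section{Reflexive DG-categories as Reflexive Triangulated Categories} \label{reflsec}

We first identify $\cT^\vee$ when $\cT$ consists of compact objects. The proof that the functor below is an equivalence follows \cite[Lemma 2.14]{CKN01} and \cite[Section 1]{Kra00}.

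\begin{theorem} \label{comparison}
Let $\cU$ be a compactly generated triangulated category, and let $\cT$ be a triangulated subcategory of compact objects which generates it. Write $H(N)=\cU(-,N)|_{\cT}$, and let $\cU_{\fd}$ be the full subcategory of objects $N$ with $H(N)$ finite. Then $H \colon \cU_{\fd} \to \cT^\vee$ is an exact equivalence. In particular, $\D_{\fd}(\cA) \simeq \D^{\perf}(\cA)^\vee$ for every DG-category $\cA$.
\end{theorem}

\begin{proof}
Let $X \in \cT^\vee$. Since $X$ is injective, $\Hom(H(-),X)$ is a cohomological functor on $\cU$, and it takes coproducts to products. By Brown representability there are $I \in \cU$ and $\rho \colon H(I) \to X$ inducing $\cU(-,I) \cong \Hom(H(-),X)$. Evaluating on $\cT$ shows that $\rho$ is invertible, so $H$ is essentially surjective. If $X=H(N)$, the identity of $X$ corresponds to a map $N \to I$. It is inverted by $H$, so it is invertible. Hence $\cU(-,N) \cong \Hom(H(-),H(N))$, and $H$ is fully faithful on $\cU_{\fd}$. Finally, $H$ commutes with the shift and sends distinguished triangles to acyclic triangles. These have the fill-in property by (TR3) in $\cU$.
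\end{proof}

Applying this to the derived categories of $\cB^{op}$ and $\cB$ gives the following.

\begin{cor} \label{H0}
For a pretriangulated DG-category $\cB$, the assignment $M \mapsto H^0M$ gives exact equivalences $H^0(\cB^\vee) \simeq (H^0\cB)^\vee$ and $H^0(\ld{\cB}) \simeq \ld{(H^0\cB)}$.
\end{cor}

\begin{remark}
Theorem \ref{comparison} fails over $\mathbb{Z}$, with finitely generated abelian groups in place of finite-dimensional spaces. For $A=\mathbb{Z}+t\mathbb{Q}[t]$, the sequence $0 \to A \otimes \mathbb{Q} \to A \to \mathbb{Z} \to 0$ shows that $\Ext^2_A(\mathbb{Z},\mathbb{Z})=\Ext^1_{\mathbb{Z}}(\mathbb{Q},\mathbb{Z})$ is non-zero and divisible. It is killed by $H$, because a product of finitely generated abelian groups has no non-zero divisible subgroup.
\end{remark}

Next we prove the triangulated counterpart of the adjunction in \cite[Proposition 4.1]{Goo24a}.

\begin{prop} \label{adjunction}
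For triangulated categories $\cS$ and $\cT$ there is an isomorphism of categories
\[
\Ex(\cS,\cT^\vee) \cong \Ex(\cT,\ld{\cS})^{op}.
\]
The identity of $\cT^\vee$ corresponds to an exact functor
\[
\ev_{\cT} \colon \cT \to \ld{(\cT^\vee)}, \qquad x \mapsto (X \mapsto X(x)).
\]
For every exact $F \colon \cS \to \cT$, the restriction functor $F^\vee \colon \cT^\vee \to \cS^\vee$ is exact and corresponds to $\ev_{\cT}F$.
\end{prop}

\begin{proof}
Consider a bilinear functor $P$ from $\cT^{op} \times \cS$ to vector spaces, with natural isomorphisms $P(x,s) \cong P(\Sigma x,\Sigma s)$. We regard elements of $P(x,s)$ as arrows $x \to s$. Call $P$ an \emph{exact pairing} if
\begin{enumerate}
\item $\bigoplus_n P(x,\Sigma^n s)$ is finite-dimensional for all $x$ and $s$;
\item $P$ is cohomological in $x$ and homological in $s$;
\item every commutative square of arrows from the first map of a distinguished triangle in $\cT$ to the first map of a distinguished triangle in $\cS$ extends to a morphism of triangles.
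\end{enumerate}
By Definition \ref{distdef}, exact pairings are the same as exact functors $\cS \to \cT^\vee$, via $s \mapsto P(-,s)$. Now replace $(\cT,\cS)$ by $(\cS^{op},\cT^{op})$. Conditions (1) and (2) are unchanged. Condition (3) becomes the same condition for the third maps of the triangles, and this is equivalent to (3) by rotation. So exact pairings are also the same as exact functors $\cT^{op} \to (\cS^{op})^\vee$. In both cases morphisms of exact functors are morphisms of pairings, which gives the isomorphism.

The identity of $\cT^\vee$ gives the exact pairing $(x,X) \mapsto X(x)$. If $F$ is exact, then $(s,X) \mapsto X(Fs)$ is also an exact pairing, and it corresponds to both $F^\vee$ and $\ev_{\cT}F$.
\end{proof}

\begin{defn}
A triangulated category $\cT$ is \emph{reflexive} (\emph{semireflexive}) if $\ev_{\cT}$ is an equivalence (fully faithful).
\end{defn}

\begin{cor} \label{functors}
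A triangulated category $\cT$ is reflexive if and only if
\[
\Ex(\cS,\cT) \to \Ex(\cT^\vee,\cS^\vee)^{op}, \qquad F \mapsto F^\vee,
\]
is an equivalence for every triangulated category $\cS$. If $\cT$ is semireflexive, this functor is fully faithful.
\end{cor}

\begin{proof}
By Proposition \ref{adjunction}, the functor is composition with $\ev_{\cT}$. This is fully faithful if $\ev_{\cT}$ is. By the $2$-categorical Yoneda lemma, it is an equivalence for all $\cS$ if and only if $\ev_{\cT}$ is an equivalence.
\end{proof}

\begin{theorem} \label{charthm}
A DG-category $\cA$ is reflexive (semireflexive) if and only if the triangulated category $\cT=\D^{\perf}(\cA)$ is reflexive (semireflexive). The four conditions of Theorem \ref{introchar} are equivalent. If there is a linear equivalence $\D^{\perf}(\cA) \simeq \D^{\perf}(\cA')$ commuting with the shift, not necessarily exact, then $\cA$ is reflexive (semireflexive) if and only if $\cA'$ is.
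\end{theorem}

\begin{proof}
Let $\cB$ be a pretriangulated DG-category with $H^0\cB=\cT$. Two applications of Corollary \ref{H0} give equivalences
\[
H^0(\ld{(\cB^\vee)}) \simeq \ld{(H^0(\cB^\vee))} \simeq \ld{(\cT^\vee)}.
\]
They carry $H^0(\ev_{\cB})$ to $\ev_{\cT}$, since both functors send $x$ to $M \mapsto H^0M(x)$. A quasifunctor between pretriangulated DG-categories is a quasi-equivalence (quasi-fully faithful) exactly when its $H^0$ is an equivalence (fully faithful). Taking $\cB=\uD^{\perf}(\cA)$ proves the first claim. The second follows from it by Corollary \ref{functors} and \cite[Theorem 1.3]{Goo24a}.

By Lemma \ref{basic}(2), whether a functor is cohomological depends only on the underlying linear category. So the linear category $\cT^\vee$ and its shift are determined by the linear category $\cT$ and its shift. The same is then true of $\ld{(\cT^\vee)}$ and $\ev_{\cT}$, which proves the last claim.
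\end{proof}

\section{Applications to Hochschild Cohomology, Enhancements and Derived Picard Groups} \label{appsec}

\subsection{Hochschild Cohomology}

We use Keller's method of comparing Hochschild complexes through an upper triangular category \cite{Kel03}; see also \cite[Section 4]{LVdB05}. Applied to the DG-categories themselves, it already gives a quasi-isomorphism of $B_\infty$-algebras. The results of Section \ref{reflsec} allow us to apply it to their cohomology categories.

\begin{theorem} \label{HHthm}
Let $\cA$ be a semireflexive DG-category. There are filtration preserving quasi-isomorphisms of $B_\infty$-algebras
\[
C(\uD^{\perf}(\cA)) \longleftarrow C(\cG) \longrightarrow C(\uD_{\fd}(\cA)),
\]
for a DG-category $\cG$, which induce isomorphisms on $E_r$ for all $r \geq 2$ and isomorphisms of filtered algebras on cohomology. In particular, the graded centres of $\D^{\perf}(\cA)$ and $\D_{\fd}(\cA)$ are isomorphic, compatibly with the characteristic morphisms.
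\end{theorem}

\begin{proof}
Put $\cP=\uD^{\perf}(\cA)$ and $\cF=\uD_{\fd}(\cA)$. The objects of $\cG$ are the disjoint union of those of $\cP$ and $\cF$, and both are full subcategories. For $P \in \cP$ and $M \in \cF$, let $\cG(P,M)$ be the complex of morphisms in $\uD(\cA)$ and let $\cG(M,P)=0$. The two maps are the restrictions, and we check the hypothesis of Lemma \ref{E2lemma} for each.

The kernel of $C^\bullet(H^\ast\cG) \to C^\bullet(H^\ast\cP)$ is the product of the factors indexed by sequences $P_1,\dots,P_i,M_0,\dots,M_j$, with $i,j \geq 0$, $P_l \in \cP$ and $M_l \in \cF$. It is the total complex of a first quadrant double complex in $i$ and $j$. For fixed $j$, we obtain up to signs the product over $M_0,\dots,M_j$ of the complexes
\[
\Hom_k\bigl(H^\ast\cF(M_{j-1},M_j) \otimes \dots \otimes H^\ast\cF(M_0,M_1),\ B(M_0,M_j)\bigr).
\]
Here $B(M,N)$ is the augmented complex
\[
0 \to H^\ast\cF(M,N) \to \prod_{P} \Hom_k(H^\ast\cG(P,M),H^\ast\cG(P,N)) \to \cdots,
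\]
whose terms after $H^\ast\cF(M,N)$ form the bar complex computing $\Ext$ between the graded $H^\ast\cP$-modules $H^\ast\cG(-,M)$ and $H^\ast\cG(-,N)$. It is enough to show that $B(M,N)$ is exact.

As $\cP$ has shifts, taking the degree zero part is an equivalence from graded right $H^\ast\cP$-modules to $\Mod H^0\cP$. So the groups in question are $\Ext^n(H(M),H(\Sigma^qN))$, in the notation of Theorem \ref{comparison}. They vanish for $n>0$ by Lemma \ref{basic}(3). For $n=0$, the augmentation identifies them with $H^q\cF(M,N)$ by Theorem \ref{comparison}. So $B(M,N)$ is exact.

For the restriction to $\cF$ we exchange the roles of the two subcategories. We now need the functors $H^0\cG(P,-)$ on $\D_{\fd}(\cA)$ to have no higher extensions, and $P \mapsto H^0\cG(P,-)$ to be fully faithful on $\D^{\perf}(\cA)^{op}$. These functors are finite and homological, so they are injective by Lemma \ref{basic}(3) for $\D_{\fd}(\cA)^{op}$. By Theorem \ref{comparison}, the second condition says that $\D^{\perf}(\cA)$ is semireflexive. This holds by Theorem \ref{charthm}.
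\end{proof}

\subsection{Enhancements}

An \emph{enhancement} of $\cT$ is a pretriangulated DG-category $\cB$ with an exact equivalence $\beta \colon H^0\cB \to \cT$. Two enhancements are \emph{equivalent} if there is an isomorphism $\Phi \colon \cB \to \cB'$ in $\Hqe$ with $\beta'H^0(\Phi) \cong \beta$ as exact functors. Let $\Enh(\cT)$ be the set of equivalence classes. When it has exactly one element, one says that $\cT$ has a strongly unique enhancement.

\begin{theorem} \label{Enhthm}
If $\cT$ is a semireflexive triangulated category, then $\cB \mapsto \cB^\vee$ induces a bijection
\[
\Enh(\cT) \xrightarrow{\sim} \Enh(\cT^\vee).
\]
In particular, $\cT$ has an enhancement, or a strongly unique one, if and only if $\cT^\vee$ does.
\end{theorem}

\begin{proof}
Say that enhancements $(\cB,\beta)$ of $\cT$ and $(\cC,\gamma)$ of $\cT^\vee$ are \emph{paired} if there are a pretriangulated DG-category $\cW$, quasifunctors $i \colon \cB \to \cW$ and $j \colon \cC \to \cW$, and isomorphisms
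\begin{equation} \label{paired}
H^0\cW(ib,jc) \cong (\gamma c)(\beta b)
\end{equation}
which are natural in $b$ and $c$ and compatible with the shift. This depends only on the equivalence classes. We show that each class on either side is paired with exactly one class on the other.

Fix $(\cB,\beta)$. Corollary \ref{H0} and $\beta$ give an exact equivalence $\gamma_0 \colon H^0(\cB^\vee) \to \cT^\vee$. The enhancement $(\cB^\vee,\gamma_0)$ is paired with $(\cB,\beta)$ through $\cW=\uD(\cB^{op})$. If $(\cC,\gamma)$ is also paired with $(\cB,\beta)$, then $c \mapsto \cW(i(-),jc)$ is a quasifunctor $\Phi \colon \cC \to \cB^\vee$. Equation (\ref{paired}) says that $\gamma_0H^0(\Phi) \cong \gamma$ as exact functors. So $\Phi$ is an equivalence of enhancements.

Now fix $(\cC,\gamma)$. Corollary \ref{H0} and $\gamma$ give an exact equivalence $\varepsilon \colon H^0(\ld{\cC}) \to \ld{(\cT^\vee)}$. Let $\cB_0 \subseteq \ld{\cC}$ be the full DG-subcategory of objects which $\varepsilon$ sends into the essential image of $\ev_{\cT}$. Since $\ev_{\cT}$ is exact and fully faithful, $\cB_0$ is pretriangulated, and there is an exact equivalence $\beta_0 \colon H^0\cB_0 \to \cT$ with $\ev_{\cT}\beta_0 \cong \varepsilon|_{H^0\cB_0}$. The enhancement $(\cB_0,\beta_0)$ is paired with $(\cC,\gamma)$ through $\cW=\uD(\cC)^{op}$. If $(\cB,\beta)$ is also paired with $(\cC,\gamma)$, then $b \mapsto \cW(ib,j(-))$ is a quasifunctor $\Psi \colon \cB \to \ld{\cC}$ with $\varepsilon H^0(\Psi) \cong \ev_{\cT}\beta$. So $\Psi$ factors through $\cB_0$ and $\beta_0H^0(\Psi) \cong \beta$. Hence $(\cB,\beta)$ is equivalent to $(\cB_0,\beta_0)$.
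\end{proof}

There is a similar statement for functors, which refines \cite[Corollary 4.5]{Goo24a}. A \emph{lift} of an exact functor $F \colon H^0\cA \to H^0\cB$ is a quasifunctor $\Psi \colon \cA \to \cB$ with $H^0(\Psi) \cong F$ as exact functors.

\begin{prop} \label{lifts}
Let $\cA$ and $\cB$ be pretriangulated DG-categories with $H^0\cB$ semireflexive, and let $F \colon H^0\cA \to H^0\cB$ be exact. Then $\Psi \mapsto \Psi^\vee$ is a bijection from the lifts of $F$ to the lifts of $F^\vee \colon H^0(\cB^\vee) \to H^0(\cA^\vee)$.
\end{prop}

\begin{proof}
Under Corollary \ref{H0} we have $H^0(\Psi^\vee) \cong (H^0\Psi)^\vee$, so the map is well defined. By the proof of Theorem \ref{charthm}, $\ev_{\cB}$ is quasi-fully faithful. So the map is injective by Remark \ref{toen}.

Let $\Phi$ be a lift of $F^\vee$. The corresponding quasifunctor $\cA \to \ld{(\cB^\vee)}$ sends $a$ to the DG-module $M \mapsto \Phi(M)(a)$. Its $H^0$ is the functor $M \mapsto H^0M(Fa)$. By Corollary \ref{H0}, this DG-module is therefore isomorphic to $\ev_{\cB}(Fa)$. By Remark \ref{toen}, $\Phi=\Psi^\vee$ for some $\Psi \colon \cA \to \cB$. Then $(H^0\Psi)^\vee \cong F^\vee$, and Corollary \ref{functors} gives $H^0\Psi \cong F$.
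\end{proof}

\subsection{Derived Picard Groups}

Let $\Aut(\cT)$ be the group of isomorphism classes of exact autoequivalences of $\cT$. The derived Picard group $\DPic(\cB)$ is the automorphism group of $\cB$ in $\Hmo$. If $\cB$ is pretriangulated and idempotent complete, it is also the automorphism group in $\Hqe$. On both groups, $F \mapsto (F^{-1})^\vee$ is a homomorphism.

\begin{theorem} \label{DPicthm}
Let $\cA$ be a semireflexive DG-category and $\cT=\D^{\perf}(\cA)$. The square
\[
\begin{tikzcd}
\DPic(\uD^{\perf}(\cA)) \arrow[r] \arrow[d,"H^0"'] & \DPic(\uD_{\fd}(\cA)) \arrow[d,"H^0"] \\
\Aut(\cT) \arrow[r] & \Aut(\cT^\vee)
\end{tikzcd}
\]
is cartesian, and its horizontal maps are injective. Their images consist of the autoequivalences whose action on $\ld{(\cT^\vee)}$ maps the essential image of $\ev_{\cT}$ onto itself. If $\cA$ is reflexive or proper, the horizontal maps are bijective.
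\end{theorem}

\begin{proof}
The square is cartesian by Proposition \ref{lifts}, since a lift of an equivalence is invertible. So it is enough to prove the other claims for the bottom map. This is injective by Corollary \ref{functors}.

Under Proposition \ref{adjunction}, an autoequivalence $G$ of $\cT^\vee$ corresponds to the exact, fully faithful functor $x \mapsto \ev_{\cT}(x) \circ G$. We have $G \cong F^\vee$ if and only if this functor is isomorphic to $\ev_{\cT}F$. Such an autoequivalence $F$ exists exactly when the functor has the same essential image as $\ev_{\cT}$. This describes the image, and the condition is automatic when $\cT$ is reflexive.

Suppose $\cA$ is proper, so that $\cT \subseteq \cT^\vee$. We claim that $\xi \in \ld{(\cT^\vee)}$ lies in the essential image of $\ev_{\cT}$ if and only if
\[
\xi \cong \Hom(P,-) \quad \text{and} \quad \xi^\ast \cong \Hom(-,I) \qquad \text{for some } P,I \in \cT^\vee.
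\]
This is analogous to Happel's characterisation of perfect complexes by Auslander--Reiten triangles \cite{Hap91}. The condition is invariant under autoequivalences of $\cT^\vee$, so the claim finishes the proof.

For $\xi=\ev_{\cT}(x)$, take $P=x$ and $I=\cT(x,-)^\ast$, and use Lemma \ref{basic}(3). Conversely, given $P$ and $I$, the same lemma shows that $\xi \cong - \otimes_{\cT} I^\ast$, as $\xi$ has finite-dimensional values. Write $I^\ast$ as a filtered colimit of functors $\cT(x_i,-)$. Then $\Hom(P,-)$ is the filtered colimit of the functors $\Hom(x_i,-)$ on $\cT^\vee$. Since $x_i \in \cT^\vee$, the maps to the colimit are induced by morphisms $P \to x_i$. So $1_P$ factors through some $x_i$. As $\cT$ is idempotent complete, $P$ lies in $\cT$.
\end{proof}

\begin{cor} \label{unique}
If $\cA$ is reflexive or proper, then $\D^{\perf}(\cA)$ has a unique enhancement up to quasi-equivalence if and only if $\D_{\fd}(\cA)$ does.
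\end{cor}

\begin{proof}
Let $\cT=\D^{\perf}(\cA)$. Uniqueness means that $\Aut(\cT)$ acts transitively on $\Enh(\cT)$. If $(\cB,\beta)$ is paired with $(\cC,\gamma)$, then $(\cB,F\beta)$ is paired with $(\cC,(F^{-1})^\vee\gamma)$. So the bijection of Theorem \ref{Enhthm} is equivariant for the isomorphism $\Aut(\cT) \cong \Aut(\cT^\vee)$.
\end{proof}

\begin{ex}
Let $X$ be a finite simply connected CW complex. By \cite{BGO25}, the cochain algebra $C^\bullet(X,k)$ is reflexive and $\D_{\fd}(C^\bullet(X,k)) \simeq \D^{\perf}(C_\bullet(\Omega X,k))$. So the perfect derived categories of $C^\bullet(X,k)$ and $C_\bullet(\Omega X,k)$ determine each other as triangulated categories. They have the same graded centre, the same exact autoequivalences and the same set of enhancements. The corresponding statements hold for the other reflexive DG-categories in \cite{BGO25}, such as finite-dimensional graded gentle algebras.
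\end{ex}

\section{Two Semireflexive Counterexamples} \label{exsec}

In \cite{Goo24a} the Hochschild cohomology theorem assumes only semireflexivity, while the derived Picard group theorem assumes reflexivity. We show that the second theorem is false under the weaker hypothesis. The field $k$ is arbitrary.

\begin{prop} \label{productex}
The algebra $A=\prod_{n \geq 1} M_{n!}(k)$ is semireflexive, and the groups $\DPic(\uD^{\perf}(A))$ and $\DPic(\uD_{\fd}(A))$ are not isomorphic.
\end{prop}

\begin{proof}
Let $S_n$ be the simple module of the $n$-th factor; it is projective over $A$. The algebra $\prod_{n \geq m} M_{n!}(k)$ contains $M_{m!}(k)$ as a unital subalgebra, so its non-zero modules have dimension at least $m!$. Hence $A$ acts on any finite-dimensional module through finitely many factors. It follows that $\D_{\fd}(A)$ consists of the finite sums of shifts of the $S_n$. So $\uD_{\fd}(A)$ is Morita equivalent to the disjoint union of countably many copies of $k$.

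The natural transformations $H^0 \to H^i$ of functors on $\D_{\fd}(A)$ are $\prod_n \End_k(S_n)=A$ for $i=0$, and zero otherwise. Thus the evaluation functor is fully faithful on the shifts of $A$, and hence on $\D^{\perf}(A)$. By Theorem \ref{charthm}, $A$ is semireflexive.

A bimodule over a disjoint union of copies of $k$ is a matrix of complexes. It is invertible exactly when each row and each column has a single non-zero entry, and this entry is a shift of $k$. Therefore
\[
\DPic(\uD_{\fd}(A)) \cong \mathbb{Z}^{\mathbb{N}} \rtimes \Sym(\mathbb{N}),
\]
and this group contains a non-abelian free group.

Suppose $\Phi$ comes from $\DPic(\uD^{\perf}(A))$, and let $\pi$ be its permutation. Then $H^\ast(\Phi M) \cong \Ext^\ast_A(P,M)$ for some perfect complex $P$. So there is a constant $c$ with $\dim H^\ast(\Phi M) \leq c \dim H^\ast(M)$ for all $M \in \D_{\fd}(A)$. Taking $M=S_n$ gives $\pi(n)! \leq c \cdot n!$, and so $\pi(n) \leq n$ for large $n$. The same holds for $\pi^{-1}$, so $\pi$ fixes all large $n$. By the injectivity in Theorem \ref{DPicthm}, every finitely generated subgroup of $\DPic(\uD^{\perf}(A))$ therefore has an abelian subgroup of finite index. So this group contains no non-abelian free group.
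\end{proof}

The second example shows that properness in Theorem \ref{DPicthm} cannot be weakened to finite-dimensionality in each degree. Let $B$ be the path algebra of the quiver with two vertices and three arrows $a,b,c \colon 1 \to 2$. Put
\[
R=k[\epsilon]/(\epsilon^2), \qquad \Lambda=B \otimes R.
\]
The algebra $\Lambda$ is Gorenstein, so an object of $\D_{\fd}(\Lambda)$ is perfect if and only if it has finite injective dimension. Let $P_i$ be the projective $B$-module with $\Hom_B(P_i,V)=V_i$. The arrows give maps $P_2 \to P_1$, and we set
\[
U_a=\operatorname{cone}(P_2 \xrightarrow{a} P_1), \quad U_b=\operatorname{cone}(P_2 \xrightarrow{b} P_1), \quad W=\operatorname{cone}(P_2 \oplus P_2 \xrightarrow{(b,c)} P_1).
\]
The choice of $U_a$ and $W$ is modelled on the Leavitt algebra of type $(1,2)$, which is non-zero but has no non-zero finite-dimensional module.

\begin{prop} \label{kroneckerex}
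Let $G=\Lambda \oplus (U_a \otimes k) \oplus (W \otimes k) \in \D_{\fd}(\Lambda)$ and $A=\RHom_\Lambda(G,G)^{op}$. Then every $H^i(A)$ is finite-dimensional, $A$ is semireflexive, and $\uD_{\fd}(A) \simeq \uD^{\perf}(\Lambda)$. The map $\DPic(\uD^{\perf}(A)) \to \DPic(\uD_{\fd}(A))$ is not surjective.
\end{prop}

\begin{proof}
The first claim holds because $\Lambda$ is finite-dimensional. We identify $\D^{\perf}(A)$ with $\cT=\thick(G) \subseteq \D_{\fd}(\Lambda)$. For any complex $N$ of $\Lambda$-modules we have
\begin{equation} \label{vertex}
\RHom_\Lambda(P_i \otimes k,N) \simeq \RHom_R(k,N_i).
\end{equation}

A perfect complex $N$ has finite injective dimension, so $\Hom(-,N)|_{\cT}$ is finite. This gives a functor $\D^{\perf}(\Lambda) \to \cT^\vee$, which is induced by the DG-functor $\RHom_\Lambda(G,-)$. It is fully faithful by the Yoneda lemma, and we show that it is essentially surjective.

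Let $X \in \cT^\vee$. By Theorem \ref{comparison} for $\Lambda$, the restriction of $X$ to $\D^{\perf}(\Lambda)$ is $H(N)$ for some $N \in \D_{\fd}(\Lambda)$. For $M \in \cT$, an element of $X(M)$ gives a map $H(M) \to H(N)$, and hence a morphism $M \to N$. We obtain a map $\rho \colon X \to \Hom(-,N)|_{\cT}$ which is bijective on perfect complexes. Let $U$ be $U_a$ or $W$, and write $X^n(M)=X(\Sigma^{-n}M)$. The sequence $0 \to k \to R \to k \to 0$ gives an exact sequence
\[
X^{n-1}(U \otimes R) \to X^{n-1}(U \otimes k) \to X^n(U \otimes k) \to X^n(U \otimes R) \to X^n(U \otimes k),
\]
and $\rho$ maps it to the corresponding sequence for $\Ext^\ast_\Lambda(-,N)$. The complex $U \otimes R$ is perfect. For $n \ll 0$, both $X^n(U \otimes k)$ and $\Ext^n_\Lambda(U \otimes k,N)$ vanish. If $\rho$ is bijective on $X^{n-1}(U \otimes k)$, the four lemmas show first that it is injective on $X^n(U \otimes k)$, and then that it is surjective there. By induction $\rho$ is bijective on all shifts of $G$, so it is an isomorphism.

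It remains to see that $N$ is perfect. As $N_i$ is bounded, the sequence $0 \to k \to R \to k \to 0$ shows that $\dim \Ext^n_R(k,N_i)$ takes a constant value $d_i$ for $n \gg 0$. Since $X$ is finite, the groups $\Ext^n_\Lambda(U_a \otimes k,N)$ and $\Ext^n_\Lambda(W \otimes k,N)$ vanish for $n \gg 0$. By (\ref{vertex}), this gives $d_1=d_2$ and $d_1=2d_2$. So $d_1=d_2=0$. The simple $\Lambda$-modules lie in the thick subcategory generated by the $P_i \otimes k$, so $N$ has finite injective dimension and is perfect. By Theorem \ref{comparison} for $A$, we conclude that $\uD^{\perf}(\Lambda) \simeq \uD_{\fd}(A)$.

Linear duality is an anti-equivalence from $\D_{\fd}(\Lambda)$ to $\D_{\fd}(\Lambda^{op})$, and it preserves perfect complexes as $\Lambda$ is Gorenstein. So by Theorem \ref{comparison} for $\Lambda^{op}$, the functor $M \mapsto \Hom(M,-)$ is an equivalence $\D_{\fd}(\Lambda) \simeq \ld{(\D^{\perf}(\Lambda))}$. This identifies $\ev_{\cT}$ with the inclusion $\cT \subseteq \D_{\fd}(\Lambda)$. Hence $A$ is semireflexive by Theorem \ref{charthm}.

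The automorphism of $\Lambda$ exchanging $a$ and $b$ defines an element of $\DPic(\uD_{\fd}(A))$. Its action on $\D_{\fd}(\Lambda)$ sends $U_a \otimes k$ to $U_b \otimes k$. By Theorem \ref{DPicthm}, it is enough to show that $U_b \otimes k \notin \cT$. Let $V$ be a $B$-module for which $V_1=V_2$ is infinite-dimensional, $a$ is the identity, and $(b,c) \colon V_1 \to V_2 \oplus V_2$ is an isomorphism. By (\ref{vertex}), $\RHom_\Lambda(-,V \otimes k)$ vanishes on $U_a \otimes k$ and $W \otimes k$. So it has bounded cohomology on $G$, and hence on every object of $\cT$. But $\Ext^n_\Lambda(U_b \otimes k,V \otimes k) \cong \ker b \neq 0$ for all $n \geq 0$.
\end{proof}

\end{document}
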